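\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPone}{\mathbb{CP}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\del}{\partial}
\newcommand{\co}{\colon}
\newcommand{\inv}{^{-1}}
\renewcommand{\epsilon}{\varepsilon}
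\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hess}{Hess}

\title[Sharp divisibility relations for symplectic curves]{Sharp divisibility relations for Oka and Alexander polynomials of symplectic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Alexander polynomial of a symplectic plane curve divides the product of the local polynomials along any one component, and that local divisibility holds for all Oka polynomials with no correction factor. Further singular points can be discarded if resolving them leaves the component with positive square and positive first Chern number. Both conditions are sharp. Degtyarev's divisibility theorem turns out to be true for cuspidal symplectic curves, and false for irreducible symplectic curves in general.
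\end{abstract}

\maketitle

\section{Introduction}

Since Zariski's work on cuspidal sextics, it has been known that the singularities of a plane complex curve constrain the fundamental group of its complement without determining it. Libgober~\cite{Lib82} made one such constraint quantitative. He attached an \emph{Alexander polynomial} $\Delta_{\sC,L}$ to a curve $\sC$ and an auxiliary line $L$, and showed that it divides the product of the polynomials of the links of the singularities.

For complex curves, many factors in this product are superfluous. By the Lefschetz theorem it is enough to look along one component. Degtyarev~\cite{Deg}, building on work of Nori~\cite{Nori}, showed that one can also leave out any set of points whose resolution leaves an irreducible curve with positive self-intersection.

Awada and Golla~\cite{AG} extended Libgober's relation to symplectic curves. Their bound involves every singular point, as well as a correction factor for each component. Here we determine how much of the finer complex theory survives in the symplectic category.

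\subsection{Main results}
As in~\cite{AG}, a \emph{symplectic curve} in $\CP$ is a reduced curve that is $J$-holomorphic for some $J$ compatible with the Fubini--Study form. Let $\sD=\sC\cup L$ be such a curve, where $L=\sC_0$ is a line and $\sC$ has components $\sC_1,\dots,\sC_\ell$. Let $\phi\co\pi_1(\CP\setminus\sD)\to\Z$ be an epimorphism, and let $a_j$ be its value on a meridian $\mu_j$ of $\sC_j$. It defines an \emph{Oka polynomial} $\Delta^\phi_{\sC,L}$, and a local polynomial $\Delta^\phi_{K_p}$ for the link $K_p$ of each $p\in\Sing(\sD)$. If $a_1=\dots=a_\ell=1$, we write $\Delta_{\sC,L}$ and $\hat\Delta_{K_p}$. Products indexed by $p$ always run over singular points of $\sD$.

The local divisibility theorem of~\cite{AG} states that, if no $a_j$ vanishes,
\begin{equation}\label{e:AG}
\Delta^\phi_{\sC,L}\ \Big|\ \prod_{p\in\sD}\Delta^\phi_{K_p}\cdot\prod_{j=0}^\ell(1-t^{a_j})^{2-\chi(\sC_j^{\rm ns})},
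\end{equation}
where $\sC_j^{\rm ns}=\sC_j\setminus\Sing(\sD)$. Our first result removes the second product and the assumption on $\phi$, and shortens the first product.

\begin{thm}\label{t:main1}
Let $\mathcal Z$ be a union of components of $\sD$ whose integers $a_j$ have greatest common divisor $1$; for instance, $\mathcal Z=\sD$. Then
\[
\Delta^\phi_{\sC,L}\ \Big|\ \prod_{p\in\mathcal Z}\Delta^\phi_{K_p}.
\]
In particular, $\Delta_{\sC,L}$ divides $\prod_{p\in\sC_j}\hat\Delta_{K_p}$ for each $j=1,\dots,\ell$.
\end{thm}

One can also discard points on the chosen component.

\begin{defi}
Let $Z$ be a component of $\sD$ of degree $e$, and let $S\subset Z\cap\Sing(\sD)$. Blow up as few times as possible so that, over $S$, the proper transform of $Z$ is smooth and the total transform of $\sD$ has normal crossings along it. If $m_1,\dots,m_r$ are the multiplicities of $Z$ at the centres of these blow-ups, set
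\[
w_1(S)=\sum m_i,\qquad w_2(S)=\sum m_i^2.
\]
We call $S$ \emph{light} if $w_1(S)<3e$ and $w_2(S)<e^2$.
\end{defi}

The next statement also covers the polynomials $\Delta^{\phi,\rho}$ twisted by a finite-dimensional representation $\rho$ over an arbitrary field.

\begin{thm}\label{t:main2}
Let $Z=\sC_j$ be a component of $\sD$ with $a_j\neq0$, and let $S\subset Z$ be light.
\begin{itemize}
\item[(i)] For every $\rho$,
\[
\Delta^{\phi,\rho}_{\sC,L}\ \Big|\ \prod_{p\in Z\setminus S}\Delta^{\phi,\rho}_{K_p}\cdot\det\big(1-t^{a_j}\rho(\mu_j)\big)^{1-\chi(Z^{\rm ns})}.
\]
\item[(ii)] If $Z\subset\sC$, then $\Delta_{\sC,L}$ divides $(1-t)^{\ell-1}\prod_{p\in Z\setminus S}\hat\Delta_{K_p}$.
\end{itemize}
\end{thm}

For complex curves only the condition on $w_2$ is needed. The same is true for symplectic curves if the discarded points are \emph{cusps}, by which we mean arbitrary singularities with one branch.

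\begin{thm}\label{t:cusps}
Let $\sC$ be irreducible of degree $d$ and transverse to $L$. Let $S\subset\Sing(\sC)$, and let $S'\subset S$ consist of the points that are not cusps. If $w_1(S')<3d$ and $w_2(S)<d^2$, then
\[
\Delta_{\sC,L}\ \Big|\ \prod_{p\in\Sing(\sC)\setminus S}\hat\Delta_{K_p}.
\]
\end{thm}

Three concurrent lines show that the inequality $w_2(S)<e^2$ in Theorem~\ref{t:main2} has to be strict. The inequality on $w_1$, which has no counterpart for complex curves, is optimal too.

\begin{thm}\label{t:sharp}
In both statements below, $L$ is a transverse line.
\begin{itemize}
\item[(i)] There is a symplectic curve $\sC$ with a component $Z$ of degree $e$ such that $S=Z\cap\Sing(\sC)$ has $w_1(S)=3e$ and $w_2(S)<e^2$, and yet $\Delta_{\sC,L}(-1)=0$.
\item[(ii)] Let $n>0$ be even, and let $q\ge3$ be an odd divisor of $n$. There is an irreducible symplectic curve $\sC$ of degree $12n^3+4n$, whose singularities are one ordinary point of multiplicity $12n^3-2n$ and $16n^2$ ordinary points of multiplicity $3n$, with
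\[
\gcd(\Delta_{\sC,L},\,t^n-1)=\frac{t^q+1}{t+1}.
\]
Irreducible complex curves with this degree and these singularities exist, and all of them have Alexander polynomial $1$.
\end{itemize}
\end{thm}

In (i), the bound of Theorem~\ref{t:main2} would be a power of $1-t$. In (ii), $w_2(\Sing(\sC))=d^2-12n^2$, where $d=\deg\sC$. Thus Degtyarev's theorem and Nori's criterion for commutativity both fail for irreducible symplectic curves. Even for irreducible curves, the constant $3$ cannot be replaced by a larger one; see Remark~\ref{r:cremona}.

The divisibility relations rest on a symplectic version of the connectedness theorem for ample divisors.

\begin{thm}\label{t:connected}
Let $X$ be a closed, connected symplectic $4$-manifold with $b^+=1$, and let $J$ be tame. Let $D$ be a $J$-holomorphic curve, and let $Z$ be an irreducible $J$-holomorphic curve, possibly contained in $D$, with $Z^2>0$ and $c_1(Z)>0$. If $V$ is a connected open neighbourhood of $Z$, then every connected finite cover of $X\setminus D$ remains connected over $V\setminus D$.
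\end{thm}

\subsection{History and perspectives}
For complex curves and hypersurfaces, divisibility along a component or an ample divisor is treated in~\cite{LM, Lib21}, and twisted polynomials in~\cite{CF, MaW}. The reduction to one component uses that its complement is affine, which is not available to us. Alexander polynomials of Hurwitz and pseudoholomorphic curves were first studied by Greuel and Kulikov~\cite{GK}. Li, Li and Sun~\cite{LLS} have recently shown that nodal symplectic curves are isotopic to complex ones. We do not use this, and no such statement holds for the arbitrary singularities considered here.

To prove Theorem~\ref{t:connected} we sweep out the cover with curves that avoid part of the preimage of $Z$. The deformation theory extends automatic transversality~\cite{Gro, HLS}. The use of the second variation at non-immersed points is an idea of Shevchishin~\cite{She}, and the smoothing of a node is a variant of Sikorav's gluing~\cite{Sik}; we prove the versions we need. The proof of Theorem~\ref{t:cusps} is a topological form of the Hodge index argument behind Ramanujam's vanishing theorem~\cite{Ram}.

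Theorem~\ref{t:sharp}(i) uses an equivariant version of Auroux's disjoint symplectic surfaces in the $4$-torus, described in~\cite{Gir}. Part (ii) starts from twisted copies of a pencil, in the spirit of Moishezon~\cite{Moi}, Kulikov~\cite{Kul} and Suciu~\cite{Suc}; the additional step is to reach positive self-intersection. It answers two questions from~\cite[Section~1.2]{AG}. The Alexander polynomial of a symplectic curve need not be that of a complex curve of the same type, even when one exists. Taking $n=30$ and $q=3,5$, we also see that it distinguishes non-algebraic symplectic curves of the same type.

We do not know whether Theorem~\ref{t:connected} holds for infinite covers, nor whether the curve in Theorem~\ref{t:sharp}(i) can be chosen irreducible.

\subsection*{Organisation of the paper}
Section~\ref{S2} collects background material. Theorem~\ref{t:connected} is proved in Section~\ref{S3}, and the divisibility relations in Section~\ref{S4}. Section~\ref{S5} contains the examples.

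\subsection*{Notation and conventions}
Almost-complex structures are smooth. We use the same letter for a curve and its real homology class, and $c_1(C)$ is the value on $C$ of the first Chern class of the ambient manifold. The order of a module that is not torsion is $0$, and orders are defined up to units.

\section{Preliminaries on curves and Alexander modules}\label{S2}

\subsection{Symplectic curves}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with a tame $J$. A \emph{$J$-curve} is a finite union of images of simple closed $J$-holomorphic curves. A \emph{$J$-cycle} $A$ is a non-empty sum of irreducible $J$-curves with positive integer coefficients, and $|A|$ is its support. Cycles are topologised as currents. We use the following standard facts~\cite{Gro, MS}.
\begin{itemize}
\item Distinct irreducible curves intersect positively at each common point.
\item For an irreducible curve $C$, the integer $C^2-c_1(C)+2$ is even and non-negative. It vanishes exactly when $C$ is an embedded sphere.
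\item If $J_k\to J$ smoothly, any sequence of $J_k$-cycles of bounded area has a subsequence converging to a $J$-cycle. The supports then converge in the Hausdorff sense, and the homology classes are eventually constant.
\end{itemize}
The next three lemmas are also standard; we include short proofs.

\begin{lem}\label{l:integrable}
Let $D$ be a $J$-curve. After a $C^1$-small ambient isotopy of $D$ and a change of the tame structure $J$, we may assume that $J$ is integrable near $D$. No change is needed near a given finite set where $J$ is already integrable.

If $Z$ is a smooth component along which $D$ has normal crossings, we can give it a neighbourhood biholomorphic to one of the zero section of any prescribed holomorphic line bundle of degree $Z^2$.
\end{lem}

\begin{proof}
Near a singular point $p$ there is a $C^1$ chart $\Psi$, complex linear at $p$, in which $D$ is a complex curve~\cite{MiW}, \cite[Appendix~E]{MS}. Work in a smooth chart centred at $p$ in which $d\Psi_p$ is the identity, and let $\beta$ be a bump function. For small $\epsilon$, the map $x\mapsto x+\beta(x/\epsilon)(\Psi(x)-x)$ is $C^1$-close to the identity. It takes $D$ to a symplectic surface that is complex near $p$ for the constant structure of the chart. A further $C^1$-small isotopy makes it smooth elsewhere.

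The tame complex structures on a symplectic vector space form a contractible set, as do those preserving a given symplectic plane. Hence the constant structures extend to a tame structure on $TX|_D$ preserving $TD$. Remove from $D$ small neighbourhoods of its singular points, and choose holomorphic product coordinates near the boundary of the remaining surface. Extend them to a tubular neighbourhood modelled on a holomorphic line bundle, by a map whose differential along $D$ is complex linear. This gives an integrable structure that is tame close to $D$, and so extends to a tame $J$. Along $Z$ we use product coordinates at the nodes, and are then free to choose the line bundle.
\end{proof}

\begin{lem}\label{l:pushoff}
Let $D$ and $Z$ be $J$-curves, with $Z$ irreducible, $Z^2>0$, and $J$ integrable near $D\cup Z$. Every neighbourhood of $Z$ contains a smooth connected surface $Z'$, homologous to $Z$ and meeting $D$ transversely at smooth points, such that $D\cup Z'$ is holomorphic for a tame structure that agrees with $J$ near $D$.
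\end{lem}

\begin{proof}
Let $f$ be the canonical section of $\mathcal O(Z)$. Choose a smooth section $g$ that is holomorphic and non-zero near $\Sing(D\cup Z)$, and has on $Z$ only $Z^2$ simple zeros, near which it is holomorphic. Set $Z'=\{f=\epsilon g\}$ for small $\epsilon$. Near the singular points this is a Milnor fibre, transverse to the remaining branches of $D$. Near the zeros of $g$ it is complex and transverse to $Z$. Elsewhere it is a $C^1$-small graph over $Z$, hence symplectic, and it misses $D$.
\end{proof}

\begin{lem}\label{l:blowdown}
If $J$ is integrable near a point, or near an embedded $J$-sphere $E$ of square $-1$, then the complex blow-up, respectively blow-down, is again tamed by a symplectic form.
\end{lem}

\begin{proof}
For the blow-up, add to the pull-back of $\omega$ a small closed form that is positive on the exceptional curve. For the blow-down, identify a neighbourhood of $E$ with a blown-up ball, with coordinate $z$ and projection ${\rm pr}$ to $E$. The K\"ahler form $\omega_1={\rm pr}^*(\omega|_E)+dd^c|z|^2$ satisfies $\omega_1-\omega=d\theta$ with $\theta=O(|z|)$. Take a cut-off function $\beta$, equal to $1$ near $E$, with $|z||d\beta|$ uniformly small. Then
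\[
\omega+d(\beta\theta)=(1-\beta)\omega+\beta\omega_1+d\beta\wedge\theta
\]
tames $J$. On the punctured ball, $\omega_1=dd^c\psi$ with $\psi\to-\infty$ at the origin. Replacing $\psi$ by a regularised maximum of $\psi$ and $|z|^2-c$, for $c\gg0$, gives the required form.
\end{proof}

The same interpolation, with a point in place of $E$, makes $\omega$ K\"ahler near the singular points of a curve as in Lemma~\ref{l:integrable}. The curve is then holomorphic for a compatible structure. We may therefore use tame structures when constructing symplectic curves.

\subsection{Alexander modules}
Let $U=\CP\setminus\sD$, and let $U_p\subset U$ be the exterior of $K_p$ in a small sphere around $p$. Let $\K$ be a field and $\rho\co\pi_1(U)\to{\rm GL}_r(\K)$ a representation. Let $\sV=\K[t^{\pm1}]^r$ be the local system on which $g$ acts by $t^{\phi(g)}\rho(g)$. The polynomials $\Delta^{\phi,\rho}_{\sC,L}$ and $\Delta^{\phi,\rho}_{K_p}$ are the orders of
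\[
M=H_1(U;\sV)\qquad\text{and}\qquad M_p=H_1(U_p;\sV).
\]
When $\rho$ is omitted, it is the trivial representation on $\Q$. In that case the Milnor exact sequence gives
\begin{equation}\label{e:milnor}
M/(t-1)M=\ker\big(\phi\co H_1(U;\Q)\to\Q\big)\cong\Q^{\ell-1}.
\end{equation}
For $\xi\in\C\setminus\{0,1\}$, let $\C_\xi$ be the local system obtained by setting $t=\xi$. Then $H^1(U;\C_\xi)$ is dual to $M\otimes\C_\xi$. Hence $\Delta^\phi_{\sC,L}(\xi)=0$ if and only if $\pi_1(U)$ has an action on $\C$ of the form $z\mapsto\xi^{\phi(g)}z+c(g)$ with no global fixed point.

\begin{lem}\label{l:dense}
Let $U'\subset U$ be connected finite complexes such that every connected finite cover of $U$ remains connected over $U'$. Then $H_1(U';\sV)\to H_1(U;\sV)$ is onto for every local system $\sV$ of free modules of finite rank over a commutative ring.
\end{lem}

\begin{proof}
We show that $H_1(U,U';\sV)=0$. Up to homotopy the pair has no relative $0$-cells, so this module commutes with base change. We may thus assume that the ring is finitely generated over $\Z$ and then, by Nakayama's lemma, that it is a finite field. The dual space $H^1(U,U';\sV^*)$ consists of the cocycles on $\pi_1(U)$ that vanish on $\pi_1(U')$. The zero set of such a cocycle is a subgroup of finite index containing the image of $\pi_1(U')$. By assumption it is the whole group.
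\end{proof}

\section{A connectedness theorem for symplectic curves}\label{S3}

In this section we prove Theorem~\ref{t:connected}. We first show that certain curves can always be pushed beyond a given point, and then apply this to a minimal counterexample.

\subsection{A maximum principle}\label{ss:max}
Let $W\subset X$ be a closed coordinate ball, and let $f$ be a smooth function on $W$ without critical points. Consider the smooth endomorphisms of $TX$ that anticommute with $J$ and are supported in $W$. Choose a sequence $T_i$ of them with $C^\infty$-dense span and with $\|T_i\|_{C^i}\le2^{-i}$. For $s\in\ell^2$ put $T=\sum s_iT_i$ and $J_s=e^TJe^{-T}$.

Fix $\delta>0$ so small that, for $\|s\|\le\delta$, the structure $J_s$ is tame and $T\mapsto e^TJe^{-T}$ is pointwise a local diffeomorphism. We give the ball $\|s\|\le\delta$ the weak topology. It is then compact and metrisable, and $s\mapsto J_s$ is continuous in $C^\infty$.

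Let $\sX$ be the space of triples $(s,A,x)$, where $\|s\|\le\delta$, $A$ is a $J_s$-cycle, and $x\in|A|\cap W$. For $\kappa>0$, consider the upper semicontinuous function
\[
\Phi(s,A,x)=\Phi_\kappa(s,A,x)=f(x)-\kappa\|s\|^2.
\]

\begin{prop}\label{p:max}
Let $\|s\|<\delta$, and let $C$ be an irreducible $J_s$-curve through $x\in\Int W$.
\begin{itemize}
\item[(i)] If $c_1(C)\ge2$, then $(s,C,x)$ is not a local maximum of $\Phi$.
\item[(ii)] Suppose that $c_1(C)=1$. Let $Z'$ be a smooth connected $J$-curve disjoint from $W$, with $c_1(Z')>0$, near which $J$ is integrable. If a smooth branch of $C$ meets $Z'$ transversely, then $(s,C+Z',x)$ is not a local maximum of $\Phi$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose otherwise. Let $u\co(\Sigma,j)\to X$ be the normalisation of $C$, with $u(z_0)=x$. In both cases $\Phi$ has a local maximum among deformations of $(u,j,s,z_0)$.

\smallskip
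\emph{Step 1: transversality.} The linearisation of $\bar\del_{j,J_s}u=0$ in $(u,j,s)$ is
\[
\sL(v,y,\sigma)=D_uv+\tfrac12J_s\circ du\circ y+\tfrac12\dot J_s(\sigma)\circ du\circ j,
\]
where $D_u$ is a real Cauchy--Riemann operator on $u^*TX$. We work in H\"older spaces of high order, and only use smooth variations $y$. We claim that, for any $z_1\in\Sigma$, the map
\begin{equation}\label{e:jets}
(v,\sigma)\longmapsto\big(\sL(v,0,\sigma),\ v(z_1),\ \del_zv(z_1)\big)
\end{equation}
is onto, the last entry being computed in local coordinates.

Its range is closed, since $D_u$ is Fredholm. Let $(\eta,\lambda_0,\lambda_1)$ be a functional annihilating the range. Away from $z_1$, the distribution $\eta$ is a smooth solution of $D_u^*\eta=0$. Varying $\sigma$ shows that it vanishes at the other injective points of $u$ that map to $\Int W$, as in~\cite[Section~3.2]{MS}. By unique continuation, $\eta$ is supported at $z_1$. One can prescribe $v(z_1)$ and $\del_zv(z_1)$ while making $D_uv$ vanish to any given order at $z_1$, so $\lambda_0=\lambda_1=0$. Then $D_u^*\eta=0$ everywhere, so $\eta$ is smooth and hence zero. This proves the claim.

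By the implicit function theorem, any finitely many elements of $\ker\sL$ are the partial derivatives at $\tau=0$ of a smooth family of solutions $(u_\tau,j_\tau,s_\tau)$.

\smallskip
\emph{Step 2: the first variation.} The differential $d\Phi(v,y,\sigma)=df(v(z_0))-2\kappa\langle s,\sigma\rangle$ vanishes on $\ker\sL$. Therefore
\begin{equation}\label{e:lagrange}
d\Phi(v,y,\sigma)=\re\int_\Sigma\eta\wedge\sL(v,y,\sigma)
\end{equation}
for a distributional $(1,0)$-form $\eta$ with values in the complex dual of $u^*TX$. Here $D_u^*\eta$ is a non-zero Dirac mass at $z_0$. By elliptic regularity, $\eta$ is a non-zero integrable form, smooth away from $z_0$.

Invariance under reparametrisation gives
\begin{equation}\label{e:reparam}
\sL(du(w),\Lie_wj,0)=0
\end{equation}
for each vector field $w$ on $\Sigma$. If $w$ is locally holomorphic, $D_u$ thus kills both $du(w)$ and $J_sdu(w)$. So $du$ is holomorphic for the complex linear part of $D_u$; see~\cite{IS}. Near each point $z_1$ we can then write $du=z^ke(z)\,dz$, with $e$ smooth and nowhere zero and $k=k(z_1)\ge0$. The sections $e$ span a line bundle $\mathcal T\subset u^*TX$ of degree $\chi(\Sigma)+\sum k(z)$, which is preserved by $D_u$.

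Varying $y$ in~\eqref{e:lagrange} shows that $\eta$ annihilates $\mathcal T$. It is therefore a section of the line bundle $K_\Sigma\otimes(u^*TX/\mathcal T)^*$, and it solves a real Cauchy--Riemann equation away from $z_0$. By the similarity principle, near each point $z_1$ we have
\[
\eta=z^l(\eta_1+o(1))\,dz,\qquad \eta_1\ne0,\quad l=l(z_1).
\]
We have $l(z_1)\ge0$ for $z_1\ne z_0$, and $l(z_0)\ge-1$ by integrability. Computing the degree of the line bundle, we get
\begin{equation}\label{e:degree}
\sum_{z\in\Sigma}\big(k(z)-l(z)\big)=c_1(C).
\end{equation}

\smallskip
\emph{Step 3: the second variation.} We claim that $k(z_0)=0$, and that $l(z_1)\ge k(z_1)$ for $z_1\neq z_0$. We use twice the following observation: if a semidefinite quadratic form is traceless on a plane, then that plane lies in its kernel.

If $du(z_0)=0$, then $u(z)=x+z^2e_0+O(|z|^3)$ for some vector $e_0$. The Hessian of $f(u_\tau(z))-\kappa\|s_\tau\|^2$ at $(z_0,0)$ is then traceless on the $z$-plane. So the mixed derivative $df\circ dv(z_0)$ vanishes for every $(v,0,\sigma)\in\ker\sL$. This contradicts the surjectivity of~\eqref{e:jets}.

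Suppose now that $l<k$ at some $z_1\neq z_0$. For $a\in\C$, let $w_a$ be the vector field $az^{-l-1}$ on a punctured disc around $z_1$, multiplied by a fixed cut-off function whose support misses $z_0$. The section $v_a=du(w_a)$ is smooth across $z_1$, and $\Lie_{w_a}j$ vanishes near $z_1$. By~\eqref{e:reparam},
\[
\zeta_a=(v_a,\Lie_{w_a}j,0)\in\ker\sL.
\]
We will show that, for every $\zeta'=(v',y',\sigma')\in\ker\sL$,
\begin{equation}\label{e:hessian}
\Hess\Phi(\zeta_a,\zeta')=\re\big(2\pi i\,a\,\eta_1(\del_zv'(z_1))\big).
\end{equation}

Take a family of solutions with parameters $(\tau_1,\tau_2)$ and partial derivatives $\zeta_a,\zeta'$ at the origin. On compact subsets of $\Sigma\setminus\{z_1\}$, pull it back by the flow of $w_a$ at time $-\tau_1$. The new family again consists of solutions, has the same values of $\Phi$, and has vanishing $\tau_1$-derivative at the origin. Its mixed second derivative $\hat\zeta=(\hat v,\hat y,\hat\sigma)$ is therefore well defined on $\Sigma\setminus\{z_1\}$, and satisfies
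\[
\sL\hat\zeta=0,\qquad \Hess\Phi(\zeta_a,\zeta')=d\Phi(\hat\zeta).
\]
In coordinates near $z_1$, the chain rule gives $\hat v=-dv'(w_a)+O(1)$. Hence
\[
\eta(\hat v)=-\Big(a\,\eta_1(\del_zv'(z_1))\,z\inv+\bar a\,\eta_1(\del_{\bar z}v'(z_1))\,z^l\bar z^{-l-1}+o(|z|\inv)\Big)dz.
\]
Let $\beta_\epsilon(z)=\beta_1(z/\epsilon)$ be a radial function equal to $0$ for $|z|\le\epsilon$ and to $1$ for $|z|\ge2\epsilon$. Then
\[
\sL(\beta_\epsilon\hat v,\beta_\epsilon\hat y,\hat\sigma)=\bar\del\beta_\epsilon\otimes\hat v+(1-\beta_\epsilon)\sL(0,0,\hat\sigma).
\]
Applying~\eqref{e:lagrange} and letting $\epsilon\to0$, we find $d\Phi(\hat\zeta)=\lim\re\int\eta(\hat v)\wedge d\beta_\epsilon$. The first term of $\eta(\hat v)$ contributes the right-hand side of~\eqref{e:hessian}. The second integrates to zero on each circle, since $l\ge0$, and the third vanishes in the limit. This proves~\eqref{e:hessian}.

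Since $v_{ia}=J_s(u)v_a$ and $du(z_1)=0$, the vector $\del_zv_a(z_1)$ is complex linear in $a$. So $\Hess\Phi(\zeta_a,\zeta_a)=\re(ca^2)$ for a constant $c$, which is traceless. It follows that~\eqref{e:hessian} vanishes for all $a$ and $\zeta'$, again contradicting the surjectivity of~\eqref{e:jets}. The claim is proved.

Now~\eqref{e:degree} gives $c_1(C)\le1$, which proves (i). If $c_1(C)=1$, it gives $l(z_1)=k(z_1)$ for all $z_1\ne z_0$. In particular, $\eta$ does not vanish at any immersed point $z_1\neq z_0$.

\smallskip
\emph{Step 4: smoothing a node.} In case (ii), let $u_1=u$ and let $u_2$ parametrise $Z'$. Choose a holomorphic chart, disjoint from $W$, around the transverse intersection point. On each of the two domains choose a small coordinate disc $\{|z|\le3\}$, centred at its preimage. Let $\beta$ be a cut-off function on this disc, equal to $1$ for $|z|\le2$.

Consider the system
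\begin{equation}\label{e:gluing}
\bar\del u_i+\bar\del\beta\cdot h_{3-i}(\lambda/z)=0\quad(i=1,2),\qquad u_1(0)=u_2(0),
\end{equation}
where
\[
h_i(w)=\frac1{2\pi\sqrt{-1}}\oint_{|z|=1}u_i(z)\Big(\frac1{z-w}-\frac1z\Big)dz.
\]
The unknowns are the maps $u_i$, the parameter $s$, a small $\lambda\in\C$, and the complex structure of $Z'$, which varies away from the disc. The system depends smoothly on all of them.

For a solution, $u_i$ is holomorphic on $\{|z|<2\}$, so $h_i=u_i-u_i(0)$. If $\lambda\ne0$, the maps $u_i+\beta h_{3-i}(\lambda/z)$ are $J_s$-holomorphic outside $\{|z|\le|\lambda|\}$. They agree when the annuli $\{|\lambda|<|z|<1\}$ are identified by $z\mapsto\lambda/z$. So each solution near the given one defines a $J_s$-cycle close to $C+Z'$ and passing through $u_1(z_0)$.

At $\lambda=0$, the linearisation of~\eqref{e:gluing} in the other unknowns is onto. On $Z'$ this holds because the normal bundle has degree greater than $2g(Z')-2$, and hence has $H^1=0$. On $\Sigma$, together with the matching condition, it follows from~\eqref{e:jets}. Thus there is a path of solutions with any prescribed velocity $\dot\lambda$. Its velocity $(v,\sigma)$ on $\Sigma$ satisfies
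\[
\sL(v,0,\sigma)=-\bar\del\beta\cdot\dot\lambda\,u_2'(0)/z,
\]
and $d\Phi(v,0,\sigma)=0$ by maximality. The form $\eta$ is holomorphic on the disc, so~\eqref{e:lagrange} and Cauchy's formula give $\re\big(2\pi i\dot\lambda\,\eta_1(u_2'(0))\big)=0$ for all $\dot\lambda$. Hence $\eta_1$ annihilates the tangent lines of both $Z'$ and $C$. So $\eta$ vanishes at an immersed point, contradicting Step~3.
\end{proof}

\subsection{A minimal counterexample}
Suppose that Theorem~\ref{t:connected} is false, and choose a counterexample with $b_2(X)$ minimal. We allow $D$ to be empty. Perturb $\omega$ so that it is injective on $H_2(X;\Z)/{\rm torsion}$. Since $b^+=1$, this lattice contains only finitely many classes of positive square and bounded area. We may therefore assume that $\omega(Z)$ is minimal among all counterexamples in $(X,\omega)$.

By Lemmas~\ref{l:integrable} and~\ref{l:pushoff}, we may assume that $Z$ is smooth and meets $D$ transversely at smooth points, that $J$ is integrable near $D\cup Z$, and that a neighbourhood of $Z$ is modelled on a line bundle $\nu$ of our choice. If $g$ is the genus of $Z$, then $\deg\nu=Z^2\ge\max(1,2g-1)$, so $\nu$ has non-zero sections. It can have a base point $p$ only if $\nu\cong K_Z(p)$. Unless $g=Z^2=1$, we can therefore choose $\nu$ without base points, and we do so.

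By the Grauert--Remmert extension theorem and resolution of singularities, the cover extends to a pseudoholomorphic map $\pi\co Y\to X$, where $Y$ is a closed connected almost-complex $4$-manifold. The map $\pi$ is holomorphic over a neighbourhood of $D$, and finite away from $\Sing(D)$. The set $\pi\inv(V)$ is disconnected, and each of its components maps onto $V$. We can thus fix a decomposition
\[
\pi\inv(Z)=R\sqcup B
\]
into two closed sets, both mapping onto $Z$.

\begin{defi}
An open set $V'\supset Z$ is \emph{separating} if $\pi\inv(V')$ is a disjoint union of open sets $V'_R\supset R$ and $V'_B\supset B$. A $J$-cycle is \emph{split} if its support lies in a separating set.
\end{defi}

Being split is an open condition. It is preserved by passing to a subcycle and by adding $Z$.

\begin{lem}\label{l:components}
Let $C$ be a split irreducible curve with $c_1(C)>0$. Then $C^2\ge0$ and $C\cdot Z>0$. If $c_1(C)=1$, then $\omega(C)\ge\omega(Z)$.
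\end{lem}

\begin{proof}
If $C^2<0$, then $C$ is an embedded sphere of square $-1$, by adjunction. Choose a connected separating set that either contains $C$ or misses it. Apply Lemma~\ref{l:integrable} to $D\cup Z\cup C$, and blow down $C$. Neither $Z^2$ nor $c_1(Z)$ decreases. The cover induces a connected cover of the complement of the image curve of $D$, since covers extend across isolated points. It is disconnected over the image of the separating set. This contradicts the minimality of $b_2(X)$.

So $C^2\ge0$, and $C\cdot Z>0$ because $Z^\perp$ is negative definite. If $c_1(C)=1$, then $C^2$ is odd, hence positive. As $C\cup Z$ lies in a connected separating set, $C$ is itself a counterexample, and $\omega(C)\ge\omega(Z)$.
\end{proof}

Split cycles with $c_1\ge2$ exist, for instance $2Z$. Let $\sA$ be the set of those of least area. It is non-empty, since cycles of bounded area lie in finitely many classes. By the choice of $\omega$, all its elements lie in a single class $\mathfrak a$.

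\begin{lem}\label{l:family}
Each $A\in\sA$ is either an irreducible curve with multiplicity one, or a sum $C+C'$ of two irreducible curves homologous to $Z$. In the second case, $c_1(Z)=1$. Moreover, $\sA$ is open and closed in the space of $J$-cycles, and hence compact.
\end{lem}

\begin{proof}
Suppose that $A$ has at least two components, counted with multiplicity. By minimality, every proper subcycle has $c_1\le1$. Hence every component has $c_1\ge1$, and $A=C+C'$ with $c_1(C)=c_1(C')=1$. We have $\omega(A)\le\omega(2Z)$, so Lemma~\ref{l:components} gives $\omega(C)=\omega(C')=\omega(Z)$. Thus $C$ and $C'$ are homologous to $Z$.

Openness is clear. For closedness, let $A_k\in\sA$ converge to $A$. We can pull cycles back to $Y$, using local equations near $D$. This operation is continuous, since convergence of divisors amounts to convergence of suitable local equations. Write
\[
\pi^*(A_k+Z)=P_k+Q_k,
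\]
where $P_k$ and $Q_k$ have disjoint supports, containing $R$ and $B$ respectively.

Let $\Gamma\subset Y$ be an irreducible curve. If $\Gamma\not\subset|P_k|$, then $P_k\cdot\Gamma\ge0$. If $\Gamma\subset|P_k|$, then $P_k\cdot\Gamma=(A_k+Z)\cdot\pi_*\Gamma\ge0$, as all components of $A_k+Z$ have non-negative square. In the same way $Q_k\cdot\Gamma\ge0$, with strict inequality if $\Gamma\subset B$.

A subsequence converges to effective cycles $P,Q$ with $P+Q=\pi^*(A+Z)$. They satisfy the same inequalities, and $P\cdot Q=0$. Hence $P\cdot\Gamma=0$ for each component $\Gamma$ of $Q$, so that $\Gamma$ is either contained in $|P|$ or disjoint from it. Symmetrically, $Q\cdot\Gamma=0$ for each component of $P$, so no component of $B$ lies in $|P|$. Thus $|P|$ is open and closed in $\pi\inv(|A|\cup Z)$, contains $R$, and misses $B$. As $\pi$ is proper, $A$ is split.
\end{proof}

\subsection{The proof of Theorem~\ref{t:connected}}
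We combine the two previous subsections in the following lemma.

\begin{lem}\label{l:sweep}
Let $O\subset X\setminus Z$ be a connected open set, and let $\sK$ be a non-empty open and closed subset of $\{(A,x)\in\sA\times O: x\in|A|\}$. Assume that $(C+Z,x)\in\sK$ whenever $(C+C',x)\in\sK$ and $x\in C$. Then $\sK$ projects onto $O$.
\end{lem}

\begin{proof}
The image $\Omega$ of $\sK$ is closed in $O$. If $\Omega\ne O$, some coordinate ball touches $\Omega$ from the outside at a single point $x_0$. So there are a small closed ball $W\subset O$ centred at $x_0$ and a function $f$ on $W$, without critical points, whose maximum on $\Omega\cap W$ is attained only at $x_0$.

We use the notation of Section~\ref{ss:max}. The subspace $\sX_{\mathfrak a}\subset\sX$ of cycles in the class $\mathfrak a$ is open and compact. The part $\sK_W$ of $\sK$ lying over $W$ is open and closed in the fibre $\{s=0\}$ of $\sX_{\mathfrak a}$. Choose a compact neighbourhood $\mathcal N\subset\sX_{\mathfrak a}$ of $\sK_W$ that meets this fibre exactly in $\sK_W$.

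Let $(s_\kappa,A_\kappa,x_\kappa)$ maximise $\Phi_\kappa$ on $\mathcal N$. The maximum is at least $f(x_0)$, so $\|s_\kappa\|\to0$ as $\kappa\to\infty$. A subsequence therefore converges to a point $(0,A,x_0)$ of $\sK_W$. For large $\kappa$ we have a local maximum of $\Phi_\kappa$ on $\sX$, with $\|s_\kappa\|<\delta$ and $x_\kappa\in\Int W$.

By Proposition~\ref{p:max}(i), $A_\kappa=C_\kappa+C'_\kappa$, where $C_\kappa$ is an irreducible curve through $x_\kappa$ and $C'_\kappa\neq0$. Passing to a further subsequence, we get $A=C+C'$ with $x_0\in C$. By Lemma~\ref{l:family}, $C_\kappa$ is homologous to $Z$ for large $\kappa$, and $c_1(C_\kappa)=1$. By assumption $(0,C+Z,x_0)\in\sK_W$, so $(s_\kappa,C_\kappa+Z,x_\kappa)$ lies in the interior of $\mathcal N$ for large $\kappa$. Fix such a $\kappa$. For every sufficiently small holomorphic section $Z'$ of $\nu$, the triple $(s_\kappa,C_\kappa+Z',x_\kappa)$ is again a local maximum.

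If $\nu$ has no base points, Sard's theorem gives a $Z'$ transverse to the normalisation of $C_\kappa$, and the two curves meet since $Z^2>0$. Otherwise $C_\kappa\cdot Z=1$, and $Z$ itself is transverse to $C_\kappa$. Both cases contradict Proposition~\ref{p:max}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:connected}]
Some cycle in $\sA$ is not supported on $Z$, because $Z$ can be replaced by a nearby section of $\nu$. Lemma~\ref{l:sweep}, applied to all pairs over $O=X\setminus Z$, shows that the cycles of $\sA$ cover $X\setminus Z$.

Let $Y'=Y\setminus\pi\inv(D\cup Z)$, which is connected. Consider pairs $(A,y)\in\sA\times Y'$ with $\pi(y)\in|A|$. Any irreducible component $\Gamma$ of $\pi\inv(|A|)$ through $y$ has $\pi_*\Gamma\cdot Z>0$, so it meets $R$ or $B$. If $V'\supset|A|$ is separating, then $\Gamma$ meets $R$ exactly when $y\in V'_R$. In this case call the pair \emph{red}. The red pairs form an open and closed set, which is stable under the substitution in Lemma~\ref{l:sweep}.

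Let $\Omega\subset Y'$ be the image of the red pairs. It is closed, since $\sA$ is compact. It is open by Lemma~\ref{l:sweep}, applied to the images of small balls in $Y'$. It is non-empty: some component of a cycle in $\sA$ is not contained in $D\cup Z$, and this component has a lift meeting $R$. Hence $\Omega=Y'$.

On the other hand, by compactness there are finitely many separating sets $V^i$ such that each cycle of $\sA$ lies in one of them. Then $\Omega$ misses the non-empty open set $\bigcap_iV^i_B$. This is a contradiction.
\end{proof}

\section{Divisibility along a component}\label{S4}

By Lemma~\ref{l:integrable}, we may assume throughout this section that $J$ is integrable near $\sD$.

\subsection{Light sets}
We start with a statement about modules.

\begin{prop}\label{p:cokernel}
Let $Z=\sC_j$ with $a_j\ne0$, let $S\subset Z$ be light, and put $b=1-\chi(Z^{\rm ns})$. The cokernel of $\bigoplus_{p\in Z\setminus S}M_p\to M$ is a subquotient of $(\sV/(1-\mu_j)\sV)^{\oplus b}$.
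\end{prop}

\begin{proof}
Perform the blow-ups that define $w_1(S)$ and $w_2(S)$. Let $D$ be the total transform of $\sD$, so that its complement is $U$. The proper transform $\tilde Z$ of $Z$ satisfies
\[
c_1(\tilde Z)=3e-w_1(S)>0,\qquad\tilde Z^2=e^2-w_2(S)>0.
\]
Let $V$ be a regular neighbourhood of $\tilde Z$. By Theorem~\ref{t:connected} and Lemma~\ref{l:dense},
\begin{equation}\label{e:onto}
H_1(V\setminus D;\sV)\longrightarrow M\quad\text{is onto.}
\end{equation}

Let $Z^\circ$ be the complement in $Z$ of small balls around the singular points of $\sD$. It is a connected surface with non-empty boundary and first Betti number $b$. Let $\del'\subset\del Z^\circ$ be the union of the circles around the points not in $S$. Up to homotopy, $V\setminus D$ is obtained by gluing $Z^\circ\times S^1$ to the link exteriors $U_p$, for $p\in Z\setminus S$, along $\del'\times S^1$. The circle factor is the meridian $\mu_j$, and $1-\mu_j$ is injective on $\sV$ because $a_j\ne0$. Therefore
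\[
H_1\Big(V\setminus D,\bigsqcup_{p\in Z\setminus S} U_p;\sV\Big)\cong H_1\big(Z^\circ,\del';\sV/(1-\mu_j)\sV\big).
\]
Up to homotopy, the pair $(Z^\circ,\del')$ has at most $b$ relative $1$-cells. We conclude by~\eqref{e:onto} and the exact sequence of the pair.
\end{proof}

\begin{rk}\label{r:infinity}
For $Z=L$ and $S=\emptyset$, the surjection~\eqref{e:onto} recovers the divisibility at infinity of~\cite{AG}. If $L$ is transverse to $\sC$, its meridian is central in $\pi_1(V\setminus D)$. The Alexander module is then annihilated by $t^d-1$, where $d=\deg\sC$.
\end{rk}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
The order of $\sV/(1-\mu_j)\sV$ is $\det(1-t^{a_j}\rho(\mu_j))$, and orders are multiplicative in exact sequences. So (i) follows from Proposition~\ref{p:cokernel}. In (ii), the cokernel is annihilated by $t-1$. It is thus a quotient of $M/(t-1)M$, and its order divides $(1-t)^{\ell-1}$ by~\eqref{e:milnor}.
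\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
We show that the cokernel $Q$ of $\bigoplus_{p\in\mathcal Z}M_p\to M$ vanishes. Let $I$ index the components of $\mathcal Z$ with $a_i\ne0$. By Proposition~\ref{p:cokernel} with $S=\emptyset$, the module $Q$ is annihilated by $t^{a_i}-1$ for each $i\in I$, and hence by $t-1$. It is therefore enough to show that the local modules span $M/(t-1)M$.

Choose integers $c_i$ with $\sum_{i\in I}c_ia_i=1$. If $x=\sum_jx_j\mu_j\in H_1(U;\Q)$ satisfies $\phi(x)=0$, then
\[
x=\sum_{i\in I}\sum_{j\ne i}c_ix_j\,(a_i\mu_j-a_j\mu_i).
\]
The components $\sC_i$ and $\sC_j$ meet at some point $p\in\mathcal Z$. There, $a_i\mu_j-a_j\mu_i$ is represented by a loop in $U_p$ on which $\phi$ vanishes, and such a loop defines an element of $M_p$. We conclude by~\eqref{e:milnor}.
\end{proof}

\subsection{Cusps}

\begin{proof}[Proof of Theorem~\ref{t:cusps}]
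By Remark~\ref{r:infinity} and~\eqref{e:milnor}, each root $\xi$ of $\Delta_{\sC,L}$ satisfies $\xi^d=1$ and $\xi\ne1$, and has multiplicity $\dim H^1(U;\C_\xi)$. The multiplicity of $\xi$ in $\hat\Delta_{K_p}$ is at least $\dim H^1(U_p;\C_\xi)$. So it suffices to show that a class $\alpha\in H^1(U;\C_\xi)$ is zero if it vanishes on $U_p$ for all $p\in\Sing(\sC)\setminus S$. The set $S'$ is light, and the points of $\sC\cap L$ carry no cohomology with these coefficients. By Proposition~\ref{p:cokernel}, we only have to prove that $\alpha$ also vanishes on $U_p$ for each cusp $p\in S$.

Let $X\to\CP$ be the minimal normal crossing resolution of $\sC$. Let $Y\to X$ be the normal branched cover extending the cyclic cover of degree $d$ of $\CP\setminus\sC$. It has only quotient singularities, so it satisfies Poincar\'e duality over $\C$. The Gysin sequence gives $H^1(U;\C_\xi)=H^1(\CP\setminus\sC;\C_\xi)$. We can thus view $\alpha$ as an eigenclass, with eigenvalue different from $1$, on the complement in $Y$ of the preimage of $\sC$.

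The curve in $Y$ over the proper transform of $\sC$ is fixed pointwise by the deck group, so $\alpha$ has no residue along it. The other residues give a homological relation among the curves over $\Sing(\sC)$. They vanish, because the intersection form on these curves is negative definite. So $\alpha$ extends to an eigenclass in $H^1(Y;\C)$.

The real class $\theta=i\alpha\cup\bar\alpha$ is invariant. It thus belongs to $H^2(X;\R)$, and $\theta^2=0$. It vanishes on the proper transform of $\sC$, since $\alpha$ vanishes on any pointwise fixed curve. It also vanishes on the exceptional curves over the points $p\notin S$, since restriction to the complement of a curve is injective on $H^1$. These curves support a class of square $d^2-w_2(S)>0$, namely the pull-back of the proper transform of $\sC$ under the resolution of $S$ alone. Since $b^+(X)=1$, we get $\theta=0$.

Now let $E$ be an exceptional curve over a cusp $p$, and let $E'\subset Y$ be its preimage. The sphere $E$ meets the rest of the total transform in at most three points. Each eigenspace of $H^1(E';\C)$ therefore has dimension at most one. The Hermitian intersection form is non-degenerate on each eigenspace, hence definite. So $\theta\cdot E=0$ implies $\alpha|_{E'}=0$.

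It remains to check that the dual graph of the preimage of $p$ in $Y$ has no cycles. Each edge corresponds to a torus in the cyclic branched cover of the knot $K_p$, lying over a torus $T\subset S^3\setminus K_p$. Let $P$ be the side of $T$ that misses $K_p$. Then $H_1(T)\to H_1(P)$ is onto, so each component of the preimage of $P$ has connected boundary. Hence every edge separates. It follows that $\alpha$ vanishes near the preimage of $p$, and so on $U_p$.
\end{proof}

\section{Sharpness of the divisibility relations}\label{S5}

\subsection{A curve on the threshold}
We will construct the first example in a rational surface, and pass to the plane with the following lemma.

\begin{lem}\label{l:plane}
Let $D$ be a $J$-curve in a rational symplectic $4$-manifold $X$ with $b_2(X)\ge2$. After modifications as in Lemma~\ref{l:integrable} and blow-ups at points off $D$, there is a sequence of complex blow-downs from $X$ to $\CP$ with a tame structure.
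\end{lem}

\begin{proof}
A non-minimal symplectic $4$-manifold other than $\CP\#\overline{\CP}$ contains an embedded $J$-sphere of square $-1$ for every tame $J$~\cite[Lemma~1.2]{Pin}. Rationality is preserved by blowing down~\cite{McD}. Using Lemmas~\ref{l:integrable} and~\ref{l:blowdown}, we can therefore blow down until $b_2=2$. At each step we keep $J$ fixed near the points created earlier, so that the modifications lift to $X$.

The resulting manifold is ruled by $J$-spheres, and has a $J$-holomorphic section of square $-m\le0$~\cite{Gro, AM}. An elementary transformation at a general point changes $m$ to $|m-1|$. Once $m=1$, we blow down the section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(i)]
On $T=\R^4/\Z^4$, consider the automorphism of order $8$ and the invariant symplectic form
\begin{gather*}
g(x_0,x_1,x_2,x_3)=(-x_3,x_0,x_1,x_2),\\
\omega=dx_0\wedge dx_1+dx_1\wedge dx_2+dx_2\wedge dx_3+dx_0\wedge dx_3.
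\end{gather*}
This form is K\"ahler for the complex structure $(g+g^3)/\sqrt2$, for which $g$ has eigenvalues $e^{\pi i/4}$ and $e^{3\pi i/4}$. In particular, $g$ changes the sign of the holomorphic $2$-form $\Omega$.

Let $X$ be the minimal resolution of $T/\langle g\rangle$. The action is free away from the $2$-torsion points. The two fixed points of $g$ give singularities of type $\frac18(1,3)$, each resolved by a chain of two $(-3)$-curves with discrepancies $-\frac12$. Let $E$ be the union of these four curves. The other singularities are Du Val, so $\Omega^{\otimes2}$ has divisor $-E$ on $X$. Thus $2K_X=-E$, and $b_1(X)=0$, so $X$ is rational by Castelnuovo's criterion. The double cover $T/\langle g^2\rangle$ is given by the square root of $\Omega^{\otimes2}$. It defines a homomorphism
\[
\psi_1\co\pi_1(X\setminus E)\to\Z/2\Z
\]
that is non-trivial on every meridian of $E$. Give $X$ a K\"ahler form equal to $\omega$ outside a small neighbourhood of the exceptional curves.

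Let $P=\{x_2=0,\ x_3=\frac14\}\subset T$. This symplectic torus contains no $2$-torsion point. We have $g^4=-1$ and
\begin{gather*}
gP=\{x_0=-\tfrac14,\ x_3=0\},\qquad g^2P=\{x_0=0,\ x_1=-\tfrac14\},\\
g^3P=\{x_1=0,\ x_2=-\tfrac14\}.
\end{gather*}
So $P$ is disjoint from $-P$, $\pm gP$ and $\pm g^3P$, and meets each of $\pm g^2P$ once. At these points both tori are holomorphic in the coordinates $x_0+ix_1$, $x_2+ix_3$, which define a tame structure. The image of $P$ in $X$ is therefore a symplectic torus with one positive node. It has square $2$ and $c_1=0$, and it is disjoint from $E$. The tori $g^kP$ with $k$ even miss those with $k$ odd, so $\psi_1$ is trivial near this curve.

Smooth the node, and let $V$ be a closed tubular neighbourhood of the result, modelled on a line bundle $\nu$ with tautological section $w$. Choose a smooth section $h$ of $\nu^2$ with four simple zeros, near which it is holomorphic. For small $\epsilon$, the surface $Z'=\{w^2=\epsilon h\}$ is smooth, connected and symplectic, with
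\[
Z'^2=8,\qquad c_1(Z')=0.
\]
The square root of $w^2-\epsilon h$ defines a homomorphism $\psi_2\co\pi_1(V\setminus Z')\to\Z/2\Z$. It is non-trivial on the meridian of $Z'$. It is trivial on $\del V$, where the two roots are close to $\pm w$. By van Kampen's theorem, $\psi_1$ and $\psi_2$ give an epimorphism
\[
\pi_1\big(X\setminus(E\cup Z')\big)\to\Z/2\Z*\Z/2\Z=\langle z\mapsto-z,\ z\mapsto1-z\rangle.
\]
This is an action on $\C$ with no global fixed point, in which every meridian has linear part $-1$.

Apply Lemma~\ref{l:plane} to $E\cup Z'$. By Lemma~\ref{l:pushoff}, after an isotopy of $Z'$ away from $E$ we may assume that it meets the contracted locus transversely at smooth points. Let $\sC\subset\CP$ be the image curve of $E\cup Z'$, and let $Z$ be the image of $Z'$. Removing curves induces a surjection on fundamental groups, so $\pi_1(\CP\setminus(\sC\cup L))$ has an action with the same properties. Hence $\Delta_{\sC,L}(-1)=0$.

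The blow-ups that define $w_1(S)$ and $w_2(S)$ are among those leading from $Z$ to $Z'$. Therefore $w_1(S)\le3e$ and $w_2(S)\le e^2-8$. If the first inequality were strict, $\Delta_{\sC,L}$ would divide a power of $1-t$, by Theorem~\ref{t:main2}. So $w_1(S)=3e$.
\end{proof}

\subsection{Irreducible curves}
Fix $n$ and $q$ as in Theorem~\ref{t:sharp}(ii). Let
\[
G=\langle y,y'\mid yy'y\cdots=y'yy'\cdots\rangle,
\]
with $q$ letters on each side, be the group of the torus knot $T(2,q)$. Let $\bar G$ be its quotient by the relation $y^n=1$. Then $y'^n=1$ too, since $y'$ is conjugate to $y$.

Let $\sigma_1,\dots,\sigma_{6n-1}$ be the generators of the braid group on $6n$ strands, and let $\Theta$ be the full twist. Call a braid \emph{admissible} if its Hurwitz action fixes the tuple
\begin{equation}\label{e:tuple}
(\underbrace{y,\dots,y}_{4n},\underbrace{y',\dots,y'}_{2n})\in\bar G^{6n}.
\end{equation}
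The admissible braids form a group. It contains $\sigma_{4n}^q$, and the braid group $B'$ on the last $2n$ strands. A \emph{half twist} is a conjugate of $\sigma_1$, and an \emph{$m$-twist} is a conjugate of the full twist on $m$ strands.

\begin{lem}\label{l:conics}
Let $\tau$ be a conjugate of $\sigma_{4n+1}$ by an admissible braid. Then $\Theta\tau\inv$ has a factorisation $w(\tau)$ into four $3n$-twists and $6n-1$ half twists, all of them admissible.
\end{lem}

\begin{proof}
Let $\psi\co\CP\dashrightarrow\CPone$ be a general pencil of conics, $o$ a general point, and $F$ a general line through $o$. The double cover $\psi|_F$ has two critical values $v,v'$. Take small discs around them, and choose $2n$ general points in the first and $n$ in the second. The fundamental group of the complement of these points in $\CPone$ maps to $\bar G$, trivially outside the discs, sending the meridians in the first disc to $y$ and those in the second to $y'$.

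Pull this homomorphism back to the complement of the $3n$ corresponding conics. The preimage in $F$ of each of the two discs is a disc, so a suitable basis of meridians in $F$ maps to~\eqref{e:tuple}. By the Zariski--van Kampen relations, the braid monodromy of the conics, projected from $o$, is a factorisation of $\Theta$ into admissible braids. The four base points give $3n$-twists, and the $6n$ tangent lines give half twists.

The critical value $v'$ varies when $F$ moves in the pencil of lines through $o$. If we choose one of the points close enough to $v'$, its conic is tangent to a line close to $F$, and the corresponding half twist lies in $B'$. As $\Theta$ is central, we can move this factor to the end by a cyclic permutation. All half twists in $B'$ are conjugate in $B'$, so the lemma follows by conjugating the whole factorisation.
\end{proof}

We use the following realisation theorem~\cite{Moi, KK}. Any factorisation of $\Theta^N$ into half twists and $m$-twists is the braid monodromy of a Hurwitz curve in the Hirzebruch surface $\F_N$, disjoint from the negative section. The curve has one ordinary $m$-fold point for each $m$-twist, and no other singularities. It can be taken to be complex near the critical fibres, and it is symplectic after rescaling the fibres.

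\begin{proof}[Proof of Theorem~\ref{t:sharp}(ii)]
Write the full twist of $B'$ as a product $\Theta'=\tau_1\cdots\tau_r$ of $r=2n(2n-1)$ standard generators. Let $\tau'_1,\dots,\tau'_{2n}$ be the half twists
\[
\sigma_{4n+1},\ \dots,\ \sigma_{6n-1},\quad\sigma_{4n}^q\sigma_{4n+1}\sigma_{4n}^{-q}.
\]
With $N=r+2n=4n^2$, Lemma~\ref{l:conics} gives a factorisation into admissible braids
\[
\Theta^N=w(\tau_r)\cdots w(\tau_1)\cdot\Theta'\cdot\prod_{i=1}^{2n}w(\tau'_i)\,\tau'_i.
\]
Let $H\subset\F_N$ be a symplectic curve realising it. It has square $36n^2N$. Its singularities are $4N$ ordinary $3n$-fold points and one ordinary $2n$-fold point $p$, which corresponds to $\Theta'$. The tuple~\eqref{e:tuple} defines an epimorphism $\pi_1(\F_N\setminus H)\to\bar G$.

Blow up $p$ and blow down the fibre through it, obtaining $X=\F_{N-1}$. The meridian of the new fibre maps to $y'^{2n}=1$, so the epimorphism extends across this fibre. The point $p$ is replaced by an ordinary $4n$-fold point, formed by the first $4n$ sheets. All its local meridians map to $y$. We can therefore replace it by its Milnor fibre and keep the epimorphism. The resulting symplectic curve $H'\subset X$ has degree $6n$ on the fibres, and
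\[
H'^2=36n^2N-(2n)^2+(4n)^2=36n^2N+12n^2.
\]

The group $\pi_1(X\setminus H')$ is generated by the meridians $x_1,\dots,x_{6n}$ in a fibre. The smoothing joins the first $4n$ sheets and identifies their meridians. The half twists $\sigma_{4n+1},\dots,\sigma_{6n-1}$ do the same for the last $2n$ sheets. Since $q$ is odd, $\tau'_{2n}$ joins the two groups of sheets, so $H'$ is irreducible. The relation given by $\tau'_{2n}$ says that $\sigma_{4n}^q$ fixes the pair $(x_{4n},x_{4n+1})$, which is the defining relation of $G$. We thus have epimorphisms
\begin{equation}\label{e:sandwich}
G\to\pi_1(X\setminus H')\to\bar G.
\end{equation}

Since $N-1$ is odd, $X$ is a symplectic one-point blow-up of $\CP$. By adjunction $H'$ has positive geometric genus, so every simple $J$-sphere is regular for a generic $J$ making $H'$ holomorphic. The exceptional class is then represented by an embedded $J$-sphere $E_0$~\cite{McD}. After a small perturbation, $E_0$ meets $H'$ transversely at smooth points. Blow it down, and let $\sC$ be the image of $H'$. Its degree $d$ and the multiplicity $m$ of the new ordinary point satisfy $d-m=6n$ and $d^2-m^2=H'^2$. Hence
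\[
d=12n^3+4n,\qquad m=12n^3-2n.
\]

Let $\xi^n=1$ with $\xi\ne1$, and consider an affine action of $\pi_1(\CP\setminus(\sC\cup L))$ with linear part $\xi^\phi$. As $n$ divides $d$ and $m$, the meridians of $L$ and $E_0$ act by translations. Each commutes with a meridian of $\sC$, so it acts trivially. The action thus factors through $\pi_1(X\setminus H')$. Moreover, every action of $G$ in which $y$ has linear part $\xi$ factors through $\bar G$. By~\eqref{e:sandwich}, $\xi$ is a root of $\Delta_{\sC,L}$ if and only if it is a root of $\Delta_{T(2,q)}=(t^q+1)/(t+1)$. Since $\Delta_{\sC,L}(1)\ne0$ and $2q\mid n$, this proves the formula for the greatest common divisor.

We turn to complex curves. On $\F_1$, let $h$ be the class of a line and $F$ that of a fibre. The class $2h+(N-1)F$ is very ample, of square $4N$. Blow up the base points of a general pencil in this class, and let $P$ be the class of the proper transform of a member. The system $|3nP+nF|$ has no base points and has square $12n^2$. By Bertini's theorem, a general member is smooth, irreducible, and transverse to the exceptional curves. Its image in $\CP$ has the required degree and singularities.

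Finally, the resolution of any irreducible complex curve of this type is a smooth curve of square $12n^2>0$, transverse to the exceptional curves. By Nori's theorem~\cite[Proposition~3.27]{Nori}, this implies that $\pi_1(\CP\setminus(\sC\cup L))$ is Abelian. So its Alexander polynomial is $1$.
\end{proof}

\begin{rk}\label{r:cremona}
Let $\sC$ be one of these symplectic curves. Take a triangle of $J$-lines in general position with respect to $\sC$, blow up its vertices and blow down its sides. This doubles the degree $d$ and adds three ordinary $d$-fold points. For $S=\Sing(\sC)$, it therefore preserves both $d^2-w_2(S)$ and $3d-w_1(S)$. It also preserves the epimorphism to $\bar G$, so the Alexander polynomial remains non-trivial. Iterating, we obtain irreducible symplectic curves with
\[
\Delta_{\sC,L}\neq1,\qquad w_2(S)<d^2,\qquad w_1(S)/d\longrightarrow3.
\]
\end{rk}

\end{document}
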